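\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\title{The almost-Fuchsian bound for constant mean curvature foliations is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent A conjecture of Thurston predicts that a quasi-Fuchsian manifold is foliated by closed surfaces of constant mean curvature if its minimal surface has principal curvatures in $(-1,1)$. We show that this hypothesis cannot be relaxed. For every genus and every $\varepsilon>0$ we construct a quasi-Fuchsian manifold with no such foliation and with exactly one closed minimal surface, whose principal curvatures lie in $(-1-\varepsilon,1+\varepsilon)$.
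\end{abstract}

\section{Introduction}

Let $M=\HH^3/\Gamma$ be a quasi-Fuchsian manifold, diffeomorphic to the product of $\RR$ with a closed oriented surface of genus $g>1$. If $\Gamma$ is Fuchsian, the surfaces parallel to the totally geodesic one foliate $M$ and have constant mean curvature (CMC). Thurston asked to what extent such a foliation exists for other groups (see \cite[Section 1]{HW}). The expected answer involves a class introduced by Uhlenbeck \cite{Uh}: $M$ is \emph{almost-Fuchsian} if it contains a closed minimal surface, homotopy equivalent to $M$, with principal curvatures in $(-1,1)$. This is then the only closed minimal surface in $M$. A conjecture attributed to Thurston states that every almost-Fuchsian manifold has a CMC foliation.

Mazzeo and Pacard \cite{MP} constructed CMC foliations of the ends of any quasi-Fuchsian manifold. Choudhury, Mazzoli and Seppi \cite{CMS} proved the conjecture near the Fuchsian locus, and Huang, Lin and Zhang \cite{HLZ} treated a class of almost-Fuchsian manifolds by a curvature flow. In the negative direction, Wang \cite{Wa} and Huang and Wang \cite{HW} gave quasi-Fuchsian manifolds with no CMC foliation, using minimal catenoids as barriers after a suggestion of Thurston. To our knowledge, all the obstructions in the literature come from the presence of several closed minimal surfaces.

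Huang and Wang \cite{HW} raised the question of whether the almost-Fuchsian manifolds are the appropriate class for this problem. One half of the question is Thurston's conjecture. The other half, which we address here, is whether its hypothesis can be weakened. Can the bound $1$ be replaced by a larger constant? Can it be replaced by uniqueness of the minimal surface, which is necessary for a foliation with monotone mean curvature? Some other properties do extend past the threshold. Nguyen, Schlenker and Seppi \cite{NSS} proved that a manifold whose minimal surface has principal curvatures in $[-1,1]$ is still quasi-Fuchsian, and that it and its small deformations contain surfaces with principal curvatures in $(-1,1)$.

Minimal surfaces are described by a hyperbolic surface $(X,g_0)$, a holomorphic quadratic differential $q$ and a solution $u$ of the Gauss equation
\begin{equation}\label{eq:gauss}
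\cF(u):=\Delta u+1-e^{2u}-|q|^2e^{-2u}=0 .
\end{equation}
Here $\Delta=\operatorname{div}\operatorname{grad}$ and the norm are those of $g_0$. The fundamental forms are $e^{2u}g_0$ and $\operatorname{Re}q$, and the principal curvatures are $\pm\lambda$ with $\lambda=e^{-2u}|q|$. After a conformal change of variables, \eqref{eq:gauss} is also the real moment map equation of Donaldson's hyperk\"ahler reduction \cite{Do}. Scarpa and Stoppa \cite{SS} solve a generalization of it by a continuity method, whose main point is to prove that the open pointwise condition $\lambda<1$ is also closed along the path. We also use a continuity method. Our solutions have to violate that condition, and our estimates have to be independent of the injectivity radius of $X$. We therefore propagate a pointwise pinching of the conformal factor instead, which remains available slightly beyond $\lambda=1$.

By a \emph{CMC foliation} of $M$ we mean a homeomorphism $F\times\RR\to M$, with $F$ a closed connected surface, taking each $F\times\{\tau\}$ to a smooth embedded surface of constant mean curvature $\cH(\tau)$. We do not assume that $\cH$ is monotone.

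\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $\ell_0>0$ with the following property. Let $X$ be a closed oriented hyperbolic surface, of any genus, with systole less than $\ell_0$. Then there are a quasi-Fuchsian manifold $M$ and an embedded minimal surface $\Sigma\subset M$, conformal to $X$ and homotopy equivalent to $M$, such that
\begin{enumerate}
\item[(i)] the principal curvatures of $\Sigma$ lie in $(-1-\varepsilon,1+\varepsilon)$;
\item[(ii)] $\Sigma$ is the only closed minimal surface in $M$;
\item[(iii)] $M$ has no CMC foliation.
\end{enumerate}
\end{theorem}

Both questions above therefore have a negative answer, even when the two weaker hypotheses are imposed together.

\begin{corollary}
In every genus, the statement of Thurston's conjecture becomes false if $(-1,1)$ is replaced by any larger interval $(-c,c)$. It remains false if one also assumes that the closed minimal surface is unique.
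\end{corollary}

Thurston's conjecture itself is neither proved nor disproved here. We do show that it can only hold in a degenerate way. The obstruction in Theorem \ref{thm:main} occurs at mean curvature close to a universal constant $H_*=0.652\ldots$, defined in Section \ref{sec:change}, and the same constant is visible inside the almost-Fuchsian space.

\begin{theorem}\label{thm:plateau}
For every genus $g>1$ and every $\eta>0$ there are an almost-Fuchsian manifold $M$ of genus $g$ and a segment of length $1/\eta$, on a geodesic orthogonal to its minimal surface, with the following property. In any CMC foliation of $M$, suitably cooriented, all the leaves which meet this segment have mean curvature within $\eta$ of $H_*$.
\end{theorem}

In a Fuchsian manifold the mean curvature along such a geodesic is the hyperbolic tangent of the arclength. Theorem \ref{thm:plateau} rules out any bound, uniform over the almost-Fuchsian space, on the speed of the leaves with respect to $H$ near $H_*$.

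The proofs are organized as follows. In Section \ref{sec:helicoidal} we study the CMC surfaces of $\HH^3$ which are invariant under a screw motion of pitch $a$. The minimal ones have $\sup\lambda<1$ exactly when $a>1$. An asymptotic expansion shows that the CMC ones cease to be ordered by their mean curvature as soon as $a<1$. In Section \ref{sec:continuity} we use a continuity method to implant an invariant minimal surface in a long collar of $X$. In Section \ref{sec:manifolds} we prove that the resulting manifold is quasi-Fuchsian and has only one closed minimal surface. Finally we compare two parts of the manifold. Away from the collar the mean curvature of a foliation must be almost increasing, while near its core the invariant surfaces force it to drop by a definite amount.

\section{Helicoidal surfaces of constant mean curvature}\label{sec:helicoidal}

The mean curvature of a surface with unit normal $N$ is defined by $2H=\operatorname{div}N$. On the boundary of a domain we use the outer normal. With this convention the \emph{comparison principle} says that if $U_1\subset U_2$ are smooth domains with a common boundary point, then $H_{\partial U_1}\geq H_{\partial U_2}$ at that point.

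The surfaces of this section are classical; see \cite{dCD} for the rotational case and \cite{Ri} for helicoidal minimal surfaces. We derive the formulas that we need.

\subsection{The profile equation}

In cylindrical coordinates about a geodesic, the metric of $\HH^3$ is
\[
dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dy^2 .
\]
We write $S=\sinh2r$ and $C=\cosh 2r$. For $a>0$ consider the Killing field $\xi_a=\partial_\theta+a\,\partial_y$. Its length $v$ satisfies
\begin{equation}\label{eq:v}
v^2=\frac{1+a^2}{2}\,(C-b),\qquad b:=\frac{1-a^2}{1+a^2}.
\end{equation}
Let $\BB$ be the closed ball $\HH^3\cup\partial\HH^3$ with the two endpoints of the axis removed. Every nontrivial element of the flow of $\xi_a$ acts properly and cocompactly on $\BB$. The function
\[
\varphi=y-a\theta\in\RR/2\pi a\mathbb{Z}
\]
is invariant under the flow and is continuous on $\BB$ away from the axis. Its gradient has length $2v/S$. We write $|\varphi|\in[0,\pi a]$ for the distance of $\varphi$ from $0$. On the sphere at infinity the level sets of $\varphi$ are logarithmic spirals.

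A surface $\varphi=\psi(r)$ has unit normal
\[
N=-x\,\partial_r+\sqrt{1-x^2}\,\frac{\nabla\varphi}{|\nabla\varphi|},\qquad\text{where}\quad \psi'=\frac{2v}{S}\,\frac{x}{\sqrt{1-x^2}} .
\]
The coefficients of $N$ depend only on $r$, so $\operatorname{div}N=-(xS)'/S$. Hence the mean curvature is a constant $H$ if and only if, for some constant $k$,
\begin{equation}\label{eq:first}
xS+HC=k .
\end{equation}
We take $0\leq H<1$ and $k>H$. The \emph{neck radius} $r_0>0$ is defined by $\sinh2r_0+H\cosh2r_0=k$, so that $x(r_0)=1$. We normalize $\psi(r_0)=0$ and set
\[
\Sigma(a,H,k)=\{r\geq r_0,\ \varphi=\pm\psi(r)\}.
\]

\subsection{A change of variables}\label{sec:change}

Put $R=xC+HS$. From \eqref{eq:first} we obtain
\begin{equation}\label{eq:R}
R^2=k^2+x^2-H^2,\qquad (x+H)\,e^{2r}=k+R,\qquad \frac{dx}{dr}=-\frac{2R}{S}.
\end{equation}
The first identity shows that $R$ never vanishes, and $R(r_0)>0$. So $x$ decreases from $1$ to $-H$ as $r$ goes from $r_0$ to $\infty$, and we can use it as the independent variable:
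\begin{equation}\label{eq:psi}
\psi(r)=\int_{x(r)}^1\frac{v}{R}\,\frac{x\,dx}{\sqrt{1-x^2}},\qquad W(a,H,k):=\lim_{r\to\infty}\psi(r)=\int_{-H}^1\frac{v}{R}\,\frac{x\,dx}{\sqrt{1-x^2}} .
\end{equation}
In terms of $\alpha$ with $x=\cos\alpha$, the function $r$ is smooth and even, while $\pm\psi$ is smooth and odd with nonzero derivative at $\alpha=0$. Thus $\Sigma(a,H,k)$ is a smooth immersed surface, also along $r=r_0$.

The function $\psi$ increases while $x>0$ and decreases afterwards. We call $\Sigma(a,H,k)$ \emph{admissible} if $W>0$ and $\sup\psi<\pi a$. This is an open condition on $(a,H,k)$. An admissible surface is embedded and bounds the domain
\[
U=\{r>r_0,\ |\varphi|<\psi(r)\}.
\]
It has mean curvature $H$ for the outer normal of $U$. In $\BB$, the domain $U$ accumulates at infinity on the band $\{|\varphi|\leq W\}$, and its complement accumulates on $\{|\varphi|\geq W\}$.

Consider the finite measure $d\mu_H=\big((x+H)(1-x^2)\big)^{-1/2}dx$ on $(-H,1)$, and set
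\[
I(H)=\int x\,d\mu_H,\qquad J(H)=\int x(x+H)\,d\mu_H .
\]
The substitution $x=1-(1+H)\sin^2t$ gives $I=\sqrt2\,(2E-K)$, where $K$ and $E$ are the complete elliptic integrals with squared modulus $(1+H)/2$. So $I$ is strictly decreasing, with $I(0)>0$ and $I(H)\to-\infty$ as $H\to1$. We define $H_*$ to be its unique zero. Note that
\begin{equation}\label{eq:J}
J(H_*)=\int x^2\,d\mu_{H_*}>0 .
\end{equation}

\begin{lemma}\label{lem:expansion}
Fix $a>0$ and $H_1<1$. As $k\to\infty$, uniformly in $H\in[0,H_1]$, we have $\sup|\psi|=O(k^{-1/2})$ and
\begin{equation}\label{eq:expansion}
W(a,H,k)=\sqrt{\frac{1+a^2}{2k}}\left(I(H)-\frac{b}{2k}\,J(H)+O(k^{-2})\right).
\end{equation}
\end{lemma}

\begin{proof}
All error terms below are uniform in $x\in(-H,1]$. By \eqref{eq:R} we have $R=k(1+O(k^{-2}))$ and $e^{2r}=\frac{2k}{x+H}(1+O(k^{-2}))$. In particular $e^{-4r}=O(k^{-2})$, so $C=\frac{k}{x+H}(1+O(k^{-2}))$. Then \eqref{eq:v} gives
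\[
\frac vR=\sqrt{\frac{1+a^2}{2k(x+H)}}\left(1-\frac{b\,(x+H)}{2k}+O(k^{-2})\right).
\]
Inserting this in \eqref{eq:psi} proves both claims.
\end{proof}

At $H=H_*$ the leading term of \eqref{eq:expansion} vanishes, and the next one is negative exactly when $a<1$. We use this to choose two barriers. Subscripts $A$ and $B$ will indicate the quantities attached to them.

\begin{lemma}\label{lem:barriers}
Let $a>0$ and $0<\eta<1/4$. For every sufficiently small $w>0$ there are admissible surfaces $A=\Sigma(a,H_A,k_A)$ and $B=\Sigma(a,H_B,k_B)$ such that
\[
W_B<w<W_A,\qquad r_A>r_B+1/\eta,\qquad H_A>H_*-\eta,\qquad H_B<H_*+\eta ,
\]
where $r_A,r_B$ are the neck radii. If $a<1$ we can also arrange that $H_B<H_A$.
\end{lemma}

\begin{proof}
Put $H_1=H_*$ if $a<1$, and $H_1=H_*+\eta$ otherwise. By Lemma \ref{lem:expansion} and \eqref{eq:J} we can fix $k_B$ so large that $W(a,H_1,k_B)<0$, and that $\sup\psi<\pi a$ for all $H\in[0,H_1]$. By \eqref{eq:psi} we have $W(a,0,k_B)>0$. Let $H_0\in(0,H_1)$ be the first zero of $H\mapsto W(a,H,k_B)$.

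Choose $H_A\in(H_*-\eta,H_*)$. If $a<1$ then $H_0<H_*$, and we also require $H_A>H_0$. Since $I(H_A)>0$, the surface $\Sigma(a,H_A,k)$ is admissible for large $k$, and its neck radius tends to infinity with $k$. Fix $k_A$ so that it is admissible and $r_A>\frac12\operatorname{arsinh}k_B+1/\eta$.

Now let $0<w<W_A$. If $H_B$ is slightly smaller than $H_0$ then $0<W_B<w$, so $B$ is admissible. Finally $\sinh 2r_B\leq k_B$, which gives the inequality for the neck radii.
\end{proof}

\begin{remark}
As $k\to\infty$ the profile curve, suitably rescaled, converges to an arc of Euler's elastica. The value $H_*$ corresponds to the figure eight, for which the two ends of the arc meet. Rescaling this arc gives a whole family of CMC surfaces with the same mean curvature and the same line at infinity. This degeneracy is the source of both theorems.
\end{remark}

\subsection{The minimal surfaces}

From now on we assume that $a>1/\sqrt3$, that is, $b<1/2$.

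\begin{lemma}\label{lem:foliation}
The function $k\mapsto W(a,0,k)$ decreases from $\pi a/2$ to $0$. There is a continuous $\xi_a$-invariant function $\Upsilon_a$ on $\BB$, depending continuously on $a$, with the following properties. At infinity it equals $|\varphi|$. On $\HH^3$ it takes values in $(0,\pi a)$, and its level sets are connected, properly embedded minimal surfaces. The level $W(a,0,k)$ is $\Sigma(a,0,k)$.
\end{lemma}

\begin{proof}
For $H=0$ we have $S=k/x$ and $R=xC$. Regard $G=v/C$ as a function of $S$. Then $G(0)=a$ and $G(\infty)=0$. Moreover $G$ is strictly decreasing, because $(C-b)/C^2$ is decreasing for $C>2b$. Formula \eqref{eq:psi} becomes
\[
\psi(r)=\int_{k/\sinh2r}^1G(k/x)\,\frac{dx}{\sqrt{1-x^2}} .
\]
For fixed $r\in(0,\infty]$ this decreases continuously and strictly from $\pi a/2$ to $0$ as $k$ runs through $(0,\sinh2r)$. So the surfaces $\Sigma(a,0,k)$ are admissible and nested, and each point of $\{r>0,\ |\varphi|<\pi a/2\}$ lies on exactly one of them. On this region we put $\Upsilon_a=W(a,0,k)$.

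The rotation $\theta\mapsto\theta+\pi$ maps this region onto $\{r>0,\ |\varphi|>\pi a/2\}$. On the rotated copy of $\Sigma(a,0,k)$ we put $\Upsilon_a=\pi a-W(a,0,k)$. What remains of $\HH^3$ is the union of the axis and $\{|\varphi|=\pi a/2\}$. This is a helicoid, which is a minimal surface, and there we put $\Upsilon_a=\pi a/2$. The sets $\{\Upsilon_a<s\}$ and $\{\Upsilon_a>s\}$ are open in $\BB$ and their boundaries vary continuously with $a$, which gives the continuity.
\end{proof}

\begin{lemma}\label{lem:model}
Let $\Sigma_0=\Sigma(a,0,k)$, and let $v_0=v(r_0)$.
\begin{enumerate}
\item[(a)] The principal curvatures $\pm\lambda$ of $\Sigma_0$ satisfy
\begin{equation}\label{eq:lambda}
\sup\lambda^2=1+\frac{1-a^2}{v_0^2}.
\end{equation}
In particular $\sup\lambda\to1$ as $k\to\infty$, and $\sup\lambda<1$ if and only if $a>1$.
\item[(b)] $\Sigma_0$ has a conformal parametrization $f_\infty$ by the strip $\{|\operatorname{Re}z|<\pi/2\}$, in which the flow of $\xi_a$ acts by vertical translations and $\{r=r_0\}$ is the imaginary axis. The metric is an even function of $\operatorname{Re}z$ times $|dz|^2$. The second fundamental form is $\operatorname{Re}(c\,dz^2)$ for a constant $c\in\mathbb{C}$.
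\item[(c)] $\Sigma_0$, with its induced metric, is quasi-isometrically embedded in $\HH^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The induced metric is $ds^2+v^2dt^2$, where $\partial_t=\xi_a$ and $s$ is the signed distance from $\{r=r_0\}$. We have $(dr/ds)^2=1-k^2/S^2$ and $2v\,dv/dr=(1+a^2)S$. Therefore
\[
(vv_s)^2=\frac{(1+a^2)^2}{4}\,(S^2-k^2)=\Big(v^2+\frac{1-a^2}2\Big)^2-\Big(v_0^2+\frac{1-a^2}2\Big)^2 .
\]
Dividing by $v^2$ and differentiating, we find
\[
1+\lambda^2=\frac{v_{ss}}{v}=1+\frac{v_0^2\,(v_0^2+1-a^2)}{v^4},
\]
where the first equality is the Gauss equation. This proves (a).

The function $v$ is even in $s$ and grows exponentially. So a suitable multiple of $\int ds/v+it$ is a conformal coordinate with values in the strip. The Hopf differential is holomorphic and invariant under vertical translations, hence constant. This proves (b).

For (c) we map $\Sigma_0$ to a totally geodesic plane by a bi-Lipschitz diffeomorphism of $\HH^3$. The map $(r,\theta,y)\mapsto(r,\theta-y/a,y)$ is bi-Lipschitz, since $\sinh r\leq\cosh r$. It takes $\Sigma_0$ to $\sigma\times\RR$, where $\sigma$ is the embedded curve $\theta=\pm\psi(r)/a$ in the plane $\{y=0\}$.

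Let $\chi_s$, for $s$ near $W(a,0,k)$, be a smooth family of orientation-preserving diffeomorphisms of the circle with $\chi_s(\pm s/a)=\pm\pi/2$. For large $r$ put $\Psi(r,\theta)=(r,\chi_{\psi(r)}(\theta))$. By the Schoenflies theorem, $\Psi$ extends to a diffeomorphism of the plane taking $\sigma$ to a geodesic through the origin. Since $\psi'=O(e^{-3r})$, this extension is bi-Lipschitz, and it changes $r$ by a bounded amount. Hence $\Psi\times\mathrm{id}$ is bi-Lipschitz on $\HH^3$, and it takes $\sigma\times\RR$ to a totally geodesic plane.
\end{proof}

\section{A continuity method}\label{sec:continuity}

We now solve \eqref{eq:gauss} on closed surfaces, with $\Sigma_0$ as a local model. The derivative of $-\cF$ at $u$ is
\[
L_u=-\Delta+2e^{2u}-2|q|^2e^{-2u}.
\]
When $u$ is a solution, $e^{-2u}L_u$ is the Jacobi operator of the minimal surface.

\subsection{Estimates for the conformal factor}

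Suppose that $(u,q)$ solves \eqref{eq:gauss} on $\HH^2$ and that $e^{2u}g_0$ is complete. Its curvature is $-1-\lambda^2$, so the Schwarz lemma of Ahlfors and Yau \cite{Ya}, applied to the identity map in both directions, gives
\begin{equation}\label{eq:schwarz}
\frac1{1+\sup\lambda^2}\leq e^{2u}\leq1 .
\end{equation}
We need a small improvement of the lower bound.

\begin{lemma}\label{lem:gap}
There are constants $\varepsilon_0>0$ and $u_*\in(-\frac12\log2,0)$ such that every complete solution on $\HH^2$ with $\lambda\leq1+\varepsilon_0$ satisfies $u_*\leq u\leq0$.
\end{lemma}

\begin{proof}
Otherwise there are complete solutions $(u_i,q_i)$ with $\lambda_i\leq1+1/i$ and $u_i(o)\to-\frac12\log 2$ at a fixed point $o$. They are uniformly bounded by \eqref{eq:schwarz}. By elliptic estimates a subsequence converges to a solution with $\lambda\leq1$, for which $U=u+\frac12\log2$ is nonnegative and vanishes at $o$. We have
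\[
\Delta U=\tfrac12e^{2U}(1+\lambda^2)-1\leq e^{2U}-1 ,
\]
so $U\equiv0$ by the strong maximum principle. Then $\lambda\equiv1$ and $|q|\equiv\frac12$. This is impossible, because $\Delta\log|q|=-2$ wherever $q\neq0$.
\end{proof}

This bound provides a positive supersolution of the linearized equation.

\begin{lemma}\label{lem:super}
Let $\hat u$ be any smooth function with $u_*\leq\hat u\leq0$, and put $\zeta=\frac12+u_*-\hat u$. Then
\[
0<\tfrac12+u_*\leq\zeta\leq\tfrac12,\qquad L_{\hat u}\zeta\geq 2e^{2u_*}-1+\cF(\hat u).
\]
\end{lemma}

\begin{proof}
The bounds on $\zeta$ hold because $\log2<1$. We compute
\[
L_{\hat u}\zeta=\cF(\hat u)-1+e^{2\hat u}(1+2\zeta)+|q|^2e^{-2\hat u}(1-2\zeta).
\]
The last term is nonnegative. With $s=\hat u-u_*\in[0,\frac12]$ we have $e^{2\hat u}(1+2\zeta)=2e^{2u_*}e^{2s}(1-s)$, and $e^{2s}(1-s)\geq1$ on this interval.
\end{proof}

\subsection{The approximate solution}\label{sec:approx}

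Fix $a>1/\sqrt3$ and a model $\Sigma_0=\Sigma(a,0,k)$ with $\sup\lambda\leq1+\varepsilon_0$. Identify the strip of Lemma \ref{lem:model} with $\HH^2$ through its hyperbolic metric $|dz|^2/\cos^2(\operatorname{Re}z)$. The data of $\Sigma_0$ are invariant under vertical translations and under $z\mapsto-z$. So they attach to every geodesic $\beta$ of $\HH^2$ a solution $(u_\beta,q_\beta)$ of \eqref{eq:gauss}, with
\[
u_*\leq u_\beta\leq0,\qquad |q_\beta|=\frac{|c|}{\cosh^2d(\cdot,\beta)} .
\]
The function $u_\beta$ depends only on the distance from $\beta$. It tends to $0$, with all its derivatives, as this distance tends to infinity. Indeed, any limit along a sequence of points moving away from $\beta$ is a bounded solution with $q=0$, and such a solution vanishes by \eqref{eq:schwarz}.

Let $X_j$ be a sequence of closed oriented hyperbolic surfaces, of arbitrary genera, with simple closed geodesics $\gamma_j$ of length $\ell_j\to0$. By the collar lemma \cite[Theorem 4.1.1]{Bu}, the open neighbourhoods of radius
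\[
\varrho_j=\operatorname{arsinh}\frac1{\sinh(\ell_j/2)}\longrightarrow\infty
\]
of the lifts of $\gamma_j$ to $\HH^2$ are pairwise disjoint. We call them collars. Let
\[
q_j=\sum_\beta q_\beta ,
\]
where $\beta$ runs over these lifts. This is a multiple of the Petersson series of $\gamma_j$ (see \cite{Wo}).

\begin{lemma}\label{lem:series}
At every point $p\in\HH^2$, the sum of $|q_\beta(p)|$ over the lifts whose collar does not contain $p$ is $O(e^{-2\varrho_j})$, uniformly in $p$ and $j$.
\end{lemma}

\begin{proof}
Let $\beta$ be such a lift and let $D=d(p,\beta)\geq\varrho_j$. Consider the unit disc whose centre lies on the perpendicular from $p$ to $\beta$, at distance $\varrho_j-1$ from $\beta$. It is contained in the collar of $\beta$, and its points $p'$ satisfy $d(p,p')\leq D-\varrho_j+2$. Hence
\[
|q_\beta(p)|\leq4|c|\,e^{-2D}\leq4|c|\,e^{4-2\varrho_j}\,e^{-2d(p,p')} .
\]
The discs belonging to different lifts are disjoint, and $e^{-2d(p,\cdot)}$ is integrable on $\HH^2$. Averaging over each disc and summing gives the claim.
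\end{proof}

So $q_j$ is a holomorphic quadratic differential on $X_j$. It is uniformly close to $q_\beta$ on the collar of $\beta$, and to $0$ outside the collars.

Fix a smooth function $\chi\colon\RR\to[0,1]$ which equals $1$ on $(-\infty,-1]$ and $0$ on $[-\frac12,\infty)$. Define $\hat u_j=\chi(d(\cdot,\beta)-\varrho_j)\,u_\beta$ on the collar of $\beta$, and $\hat u_j=0$ outside the collars. This is a smooth function on $X_j$ with $u_*\leq\hat u_j\leq0$ and with uniformly bounded derivatives. From now on $\cF$ and $L$ refer to $q=q_j$. Lemma \ref{lem:series} and the decay of $u_\beta$ give
\[
e_j:=\sup|\cF(\hat u_j)|\longrightarrow0 .
\]

Put $\zeta_j=\frac12+u_*-\hat u_j$ and $\nu=e^{2u_*}-\frac12>0$. The norms $|q_j|$ are uniformly bounded. So by Lemma \ref{lem:super} there is $\delta_0>0$ such that, for large $j$,
\begin{equation}\label{eq:positive}
L_u\zeta_j\geq\nu\qquad\text{whenever }\ \sup|u-\hat u_j|\leq\delta_0 .
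\end{equation}
Let $\delta_j=3e_j/\nu+1/j$, and take $j$ so large that $\delta_j\leq\delta_0$. For $t\in[0,1]$ we consider the problem
\begin{equation}\tag{$\star_t$}\label{eq:path}
\begin{cases}
\cF(u)=(1-t)\,\cF(\hat u_j),\\
|u-\hat u_j|<\delta_j\zeta_j .
\end{cases}
\end{equation}
At $t=0$ it has the solution $\hat u_j$.

\subsection{Closedness}

Solutions of \eqref{eq:path} are uniformly bounded, and the equation then bounds $\Delta u$. By elliptic estimates on the fixed surface $X_j$, a sequence of solutions with parameters converging to $t$ has a smoothly convergent subsequence. The limit $u$ solves the equation and satisfies $|u-\hat u_j|\leq\delta_j\zeta_j$. We have to show that this inequality is strict.

Integrating \eqref{eq:positive} along the segment from $\hat u_j$ to $\hat u_j\pm\delta_j\zeta_j$, we find
\[
\cF(\hat u_j+\delta_j\zeta_j)\leq e_j-\nu\delta_j<-e_j,\qquad \cF(\hat u_j-\delta_j\zeta_j)\geq-e_j+\nu\delta_j>e_j .
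\]
At a point where $u$ touches $\hat u_j+\delta_j\zeta_j$ from below we would have $\cF(u)\leq\cF(\hat u_j+\delta_j\zeta_j)<-e_j$. At a point where it touches $\hat u_j-\delta_j\zeta_j$ from above we would have $\cF(u)>e_j$. Both contradict $|\cF(u)|\leq e_j$.

\subsection{Openness}

Let $u$ solve \eqref{eq:path}, and suppose that $L_u\phi=0$. If $\phi/\zeta_j$ had a positive maximum $m$, then at that point $0=L_u\phi\geq m\,L_u\zeta_j>0$ by \eqref{eq:positive}. The same applies to $-\phi$, so $\phi=0$. Being elliptic and self-adjoint, $L_u$ is therefore an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$. The implicit function theorem gives openness.

We conclude that for large $j$ there is a smooth solution $u_j$ of \eqref{eq:gauss} on $X_j$, with $q=q_j$, such that
\begin{equation}\label{eq:conclusion}
\sup|u_j-\hat u_j|\to0,\qquad L_{u_j}\zeta_j\geq\nu,\qquad \sup_{X_j}\,e^{-2u_j}|q_j|\longrightarrow\sup_{\Sigma_0}\lambda .
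\end{equation}

\section{The quasi-Fuchsian manifolds}\label{sec:manifolds}

By the fundamental theorem of surfaces, $(u_j,q_j)$ defines a minimal immersion $f_j\colon\HH^2\to\HH^3$. It is equivariant under a representation of $\pi_1(X_j)$, whose image we call $\Gamma_j$. We write $w=W(a,0,k)$, so that the ideal boundary of $\Sigma_0$ consists of the two spirals $\varphi=\pm w$ and the endpoints of the axis.

\subsection{Limit sets}

Let $p_j\in\HH^2$ be any sequence of base points. By Lemma \ref{lem:series}, \eqref{eq:conclusion} and interior elliptic estimates, one of two things happens after passing to a subsequence.
\begin{enumerate}
\item[(I)] The points $p_j$ stay at bounded distance from a lift of $\gamma_j$. Then, after composing with isometries of $\HH^2$ and $\HH^3$, this lift is the imaginary axis of the strip, $p_j$ converges, and $f_j\to f_\infty$ smoothly on compact sets.
\item[(II)] The distance from $p_j$ to the lifts tends to infinity. Then, after composing with isometries, $p_j$ is constant and $f_j$ converges smoothly on compact sets to a totally geodesic isometric embedding.
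\end{enumerate}
Both cases occur: take $p_j$ on a lift, or on the boundary of a collar.

\begin{lemma}\label{lem:qf}
For large $j$ the maps $f_j$ are quasi-isometric embeddings with uniform constants. In particular the representation is faithful and $M_j=\HH^3/\Gamma_j$ is quasi-Fuchsian.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:model}(c) and \eqref{eq:schwarz}, the limits in (I) and (II) are $(\kappa-1,\kappa-1)$-quasi-isometric embeddings for some $\kappa$. The local-to-global principle \cite[Chapter 3]{CDP} provides $R_0$ and $\kappa'$ with the following property: a path in $\HH^3$ which is a $(\kappa,\kappa)$-quasi-geodesic on every interval of length $R_0$ is a $(\kappa',\kappa')$-quasi-geodesic. For large $j$, the restriction of $f_j$ to every disc of radius $R_0$ is a $(\kappa,\kappa)$-quasi-isometric embedding. Otherwise the centres of bad discs would contradict (I) and (II). So $f_j$ maps geodesics to $(\kappa',\kappa')$-quasi-geodesics. The representation is therefore faithful and convex cocompact.
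\end{proof}

Let $\Lambda_j$ be the limit set of $\Gamma_j$, and let $\Omega_j^\pm$ be the two components of its complement. By the Morse lemma, in both (I) and (II) the boundary maps of $f_j$ converge uniformly to the boundary map of the limit. So $\Lambda_j$ converges, as a parametrized curve, to a Jordan curve $\Lambda_\infty$. By invariance of winding numbers, compact subsets of the two components of $\partial\HH^3\setminus\Lambda_\infty$ lie for large $j$ in the two different domains $\Omega_j^\pm$. In case (I) we need a more precise statement.

\begin{lemma}\label{lem:bands}
In case (I) we can normalize $f_j$ so that $\Gamma_j$ contains $T_j=\exp(t_j\xi_{a_j})$, with $t_j\to1$ and $a_j\to a$. Let $\varphi_j=y-a_j\theta$. Then, for a suitable labelling, for every $\delta>0$ and all large $j$ we have at infinity
\begin{equation}\label{eq:bands}
\{|\varphi_j|\leq w-\delta\}\subset\Omega_j^-,\qquad\{|\varphi_j|\geq w+\delta\}\subset\Omega_j^+ .
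\end{equation}
\end{lemma}

\begin{proof}
The isometry $\exp\xi_a$ acts on the strip by a vertical translation. Since $\ell_j\to0$, this translation is a limit of powers of the deck transformation of $\gamma_j$. As $f_j\to f_\infty$, the holonomies $T_j$ of these powers converge to $\exp\xi_a$. After conjugating by isometries which tend to the identity, $T_j$ has the same axis as $\xi_a$, and so it has the stated form.

The two sets on the left of the inclusions \eqref{eq:bands} are $T_j$-invariant. They have compact fundamental domains, which converge to compact subsets of the two components of $\partial\HH^3\setminus\Lambda_\infty$. These fundamental domains lie in $\Omega_j^-$ and $\Omega_j^+$ for large $j$, and both domains are $T_j$-invariant.
\end{proof}

\subsection{Uniqueness of the minimal surface}

\begin{lemma}\label{lem:unique}
For large $j$, the map $f_j$ descends to an embedding of $X_j$ in $M_j$. Its image $\Sigma_j$ is the only closed minimal surface in $M_j$.
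\end{lemma}

\begin{proof}
\emph{Step 1.} There is $s_0>0$ such that, for large $j$, the normal exponential map of $f_j$ is an embedding of $\HH^2\times(-s_0,s_0)$. The second fundamental forms are uniformly bounded, so this map is a local diffeomorphism for small $s_0$. Suppose that two distinct points $(p_j,s_j)$ and $(p_j',s_j')$ have the same image, with $s_j,s_j'\to0$. By Lemma \ref{lem:qf} the distance $d(p_j,p_j')$ is bounded, so we can pass to a limit as in (I) or (II). The limit map is injective, so $p_j$ and $p_j'$ have the same limit. This contradicts the local injectivity of the normal exponential map, which is uniform under smooth convergence. In particular $\Sigma_j$ is embedded.

\emph{Step 2.} Let $\Sigma_j'$ be closed immersed minimal surfaces in $M_j$, and let $Z_j\subset\HH^3$ be their full preimages. We claim that $\sup_{Z_j}d(\cdot,f_j(\HH^2))\to0$.

If not, along a subsequence there are $z_j\in Z_j$ whose distance from $f_j(\HH^2)$ is bounded below by a positive constant. By the maximum principle $Z_j$ lies in the convex hull of $\Lambda_j$. So this distance is also bounded above, by Lemma \ref{lem:qf} and the Morse lemma. Take as base point a point $p_j$ such that $f_j(p_j)$ is nearest to $z_j$. Along a further subsequence, $z_j$ converges to a point $z$ which is not on the limit surface. In case (II) this is impossible, since the convex hulls converge to the limit plane.

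In case (I) we use the normalization of Lemma \ref{lem:bands}, and we fix $\delta>0$. The closure of $Z_j$ in $\BB$ is compact modulo $T_j$, and its points at infinity belong to $\Lambda_j$. At those points $|\Upsilon_{a_j}-w|<\delta$ for large $j$, by \eqref{eq:bands}. Suppose that $|\Upsilon_{a_j}-w|>\delta$ somewhere on $Z_j$. Then $\Upsilon_{a_j}$ attains on $Z_j$ a maximum larger than $w+\delta$ or a minimum smaller than $w-\delta$. So $Z_j$ touches a level set from one side. The level set is a connected minimal surface, so by the strong maximum principle it is contained in $Z_j$. But its ideal boundary is not contained in $\Lambda_j$, a contradiction.

Hence $|\Upsilon_{a_j}(z_j)-w|\leq\delta$ for large $j$. Since $\delta$ is arbitrary, $\Upsilon_a(z)=w$. This says that $z\in\Sigma_0$, and the claim follows.

\emph{Step 3.} The functions $\zeta_j$ are bounded below by a positive constant and have uniformly bounded derivatives. The same upper bounds hold for the fundamental forms of $f_j$. So the normal graph of $t\zeta_j$ has mean curvature
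\[
\tfrac t2\,e^{-2u_j}L_{u_j}\zeta_j+O(t^2),
\]
uniformly in $j$. By \eqref{eq:conclusion} there is $t_0>0$, independent of $j$, such that this has the sign of $t$ for $0<|t|\leq t_0$. By Step 1, after decreasing $t_0$, these graphs and $\Sigma_j$ foliate a neighbourhood of $\Sigma_j$ of uniform width.

By Step 2, for large $j$ every closed minimal surface $\Sigma_j'$ lies in this neighbourhood. If the maximum of $t$ on $\Sigma_j'$ were positive, $\Sigma_j'$ would touch from below a surface of positive mean curvature. This contradicts the comparison principle. Likewise the minimum is not negative, so the image of $\Sigma_j'$ is $\Sigma_j$.
\end{proof}

\subsection{The obstruction}

Let $M$ be a quasi-Fuchsian manifold with a CMC foliation. We regard the parameter $\tau$ as a $\Gamma$-invariant function on $\HH^3$. It is continuous and open, and it is proper on $M$. After changing its sign if necessary, $\tau\to\pm\infty$ at the points of the two components $\Omega^\pm$ of the domain of discontinuity. Then $\cH(t)$ denotes the mean curvature of the boundary of $\{\tau<t\}$.

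The next lemma says that $\cH$ is almost increasing if the limit set looks almost round from some point of $\HH^3$. It uses the standard comparison with umbilic surfaces, as in \cite{AR}.

\begin{lemma}\label{lem:monotone}
Suppose that $D_\pm\subset\Omega^\pm$ are closed round discs, and that the planes $P_\pm$ spanned by their boundaries are at distance $d$. Then
\[
\cH(t_1)\leq\cH(t_2)+d\qquad\text{whenever }t_1\leq t_2 .
\]
\end{lemma}

\begin{proof}
Let $r_\pm$ be the signed distance from $P_\pm$, in both cases increasing towards $D_+$. The boundary of $\{r_\pm<s\}$ has mean curvature $\tanh s$.

The set $\{\tau\leq t\}$ does not accumulate on $D_+$, so $r_+$ tends to $-\infty$ at infinity in this set. Hence $r_+$ attains a maximum $s$ on it, necessarily at a point of $\{\tau=t\}$. The comparison principle gives $\cH(t)\geq\tanh s$. In the same way $r_-$ attains a minimum $s'$ on $\{\tau\geq t\}$, and $\cH(t)\leq\tanh s'$. Therefore
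\[
\tanh r_+\leq\cH(\tau)\leq\tanh r_-\qquad\text{on }\HH^3 .
\]

Orient the common perpendicular of $P_-$ and $P_+$ towards $D_+$. Along it $r_-=r_++d$, and $\tau$ goes from $-\infty$ to $+\infty$. So we can find on it a point $z_1$ with $\tau=t_1$, followed by (or equal to) a point $z_2$ with $\tau=t_2$. Then
\[
\cH(t_1)\leq\tanh r_-(z_1)\leq\tanh(r_+(z_2)+d)\leq\tanh r_+(z_2)+d\leq\cH(t_2)+d. \qedhere
\]
\end{proof}

We now combine the two kinds of limits. Suppose that $A$ and $B$ are surfaces given by Lemma \ref{lem:barriers} for our values of $a$ and $w$. Choose base points on a lift of $\gamma_j$ and normalize as in Lemma \ref{lem:bands}. For large $j$ the surfaces $A_j=\Sigma(a_j,H_A,k_A)$ and $B_j=\Sigma(a_j,H_B,k_B)$ are admissible. Let $U_{A_j}$ and $U_{B_j}$ be the domains that they bound.

\begin{lemma}\label{lem:obstruction}
Let $d>0$. For all large $j$ in a subsequence, every CMC foliation of $M_j$ satisfies
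\[
H_A-d\leq\cH(\tau)\leq H_B+d\qquad\text{on }U_{B_j}\setminus U_{A_j}.
\]
\end{lemma}

\begin{proof}
In case (II) the curve $\Lambda_\infty$ is a round circle. So for large $j$ in a subsequence, the domains $\Omega_j^\pm$ contain closed round discs whose planes are at distance $d$. This property does not depend on the normalization, and so Lemma \ref{lem:monotone} applies to $M_j$.

Since $W_B<w<W_A$, the inclusions \eqref{eq:bands} show that for large $j$ the domain $U_{B_j}$ accumulates at infinity in $\BB$ only on $\Omega_j^-$. Likewise $\HH^3\setminus U_{A_j}$ accumulates only on $\Omega_j^+$. These two sets and the function $\tau$ are $T_j$-invariant, and $\BB$ is compact modulo $T_j$. Hence $\tau$ attains a minimum $t_1$ on $\HH^3\setminus U_{A_j}$ and a maximum $t_2$ on $\overline{U_{B_j}}$.

Because $\tau$ is an open map, these extrema are attained on $A_j$ and on $B_j$. Thus
\[
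\{\tau<t_1\}\subset U_{A_j},\qquad U_{B_j}\subset\{\tau<t_2\},
\]
with a common boundary point in each case. The comparison principle gives $\cH(t_1)\geq H_A$ and $\cH(t_2)\leq H_B$. On $U_{B_j}\setminus U_{A_j}$ we have $t_1\leq\tau\leq t_2$, and Lemma \ref{lem:monotone} yields
\[
H_A-d\leq\cH(t_1)-d\leq\cH(\tau)\leq\cH(t_2)+d\leq H_B+d. \qedhere
\]
\end{proof}

The set $U_{B_j}\setminus U_{A_j}$ is not empty. Indeed the neck radii do not depend on $a$, so it contains the geodesic segment
\begin{equation}\label{eq:segment}
\{\theta=y=0,\ r_B<r<r_A\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $a\in(1/\sqrt3,1)$, for instance $a=3/4$. As $k\to\infty$ we have $\sup_{\Sigma_0}\lambda\to1$ by \eqref{eq:lambda}, and $w\to0$ by Lemma \ref{lem:foliation}. So we can fix $k$ such that $\sup_{\Sigma_0}\lambda<1+\min(\varepsilon,\varepsilon_0)$ and Lemma \ref{lem:barriers} applies, with $\eta=1/5$ and $H_B<H_A$.

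If the theorem were false, there would be a sequence $X_j$ with systoles tending to $0$ for which no manifold as in the statement exists. Let $\gamma_j$ be a shortest closed geodesic of $X_j$, which is simple, and construct $M_j$ as above. For large $j$ it is quasi-Fuchsian by Lemma \ref{lem:qf}. It satisfies (i) by \eqref{eq:conclusion} and (ii) by Lemma \ref{lem:unique}.

Apply Lemma \ref{lem:obstruction} with $d=(H_A-H_B)/3$. Then $H_A-d>H_B+d$, so the conclusion of that lemma cannot hold at any point of the segment \eqref{eq:segment}. Hence $M_j$ satisfies (iii) for infinitely many $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plateau}]
We may assume that $\eta<1/2$. Take $a=2$, and take $k$ so large that Lemma \ref{lem:barriers} applies with $\eta/2$ in place of $\eta$. Let all the surfaces $X_j$ have genus $g$. By \eqref{eq:lambda}, \eqref{eq:conclusion} and Lemma \ref{lem:qf}, the manifold $M_j$ is almost-Fuchsian for large $j$. By Lemma \ref{lem:obstruction} with $d=\eta/2$, along a subsequence every CMC foliation of $M_j$ satisfies $|\cH(\tau)-H_*|<\eta$ on $U_{B_j}\setminus U_{A_j}$.

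The segment \eqref{eq:segment} has length greater than $2/\eta$ and lies in the open set $U_B\setminus\overline{U_A}$. It is part of the geodesic normal to $\Sigma_0$ at the point $r=r_0$, $\theta=y=0$. Since $f_j\to f_\infty$ and $a_j\to a$, for large $j$ the corresponding geodesic normal to $f_j(\HH^2)$ contains a segment of length $1/\eta$ inside $U_{B_j}\setminus U_{A_j}$. Its projection to $M_j$ has the required property.
\end{proof}

\begin{remark}
The sign of $1-a^2$ decides both whether $\sup\lambda$ exceeds $1$ in \eqref{eq:lambda} and whether the second term of \eqref{eq:expansion} allows us to take $H_B<H_A$. This is why the construction reaches the bound in Thurston's conjecture from above but does not cross it.
\end{remark}

\end{document}
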